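\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\hx}{\hat x}
\newcommand{\RT}{R^{\mathsf T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Fair Window Control]{Fair window control in FIFO networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fluid networks of FIFO queues in which each source sends data along a fixed route and adjusts its window using only its own acknowledgements. The standard delay-based rules in this setting are those of Mo and Walrand and of FAST TCP, whose equilibrium is proportionally fair. Their convergence is known locally, or for a single link, or in models where the queues respond instantly to the windows. Global convergence on general networks, with propagation delays and FIFO queue dynamics, has remained open.

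We prove that these rules, with paced transmissions, converge from every initial state, for every topology and all capacities and delays, when the gain is below a threshold that depends on the network. A gain that decreases slowly to zero therefore gives one rule that converges on every network. The proof adapts the entropy function of Bramson, D'Auria and Walton. We also show that the dependence on the network cannot be removed: for every time-invariant end-to-end rule with a proportionally fair equilibrium and a stable linear response, there is a ring network on which this equilibrium is linearly unstable.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about end-to-end congestion control in networks of first-in, first-out (FIFO) queues. Each source sends data along a fixed route and receives an acknowledgement for each unit that is delivered. It limits its unacknowledged data to a \emph{window}, which it adjusts according to the round-trip times that it observes. The links only forward data in order of arrival. Delay-based protocols such as TCP Vegas (\cite{BP95}) and FAST TCP (\cite{WJLH06}) operate in this way.

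The usual objective is weighted proportional fairness. For routes $r\in\mR$ with weights $\alpha_r>0$, a routing matrix $R$ and link capacities $c$, the sending rates should solve
\begin{equation}\label{introPF}
\text{maximize}\qquad \sum_{r\in\mR}\alpha_r\log x_r\qquad\text{over}\qquad x>0,\quad Rx\le c.
\end{equation}
\cite{MW00} showed that an equilibrium solves \eqref{introPF} when each source $r$ keeps $\alpha_r$ units of data in the queues, and they gave a window rule that converges to such an equilibrium. In their model, rates and queueing delays are functions of the current windows. A FIFO network differs from this model in three ways: a) data and acknowledgements take time to propagate, b) the queueing delay is itself part of the feedback delay, which therefore depends on the state, and c) the rate of a route is changed at each queue, by an amount that depends on the other routes there. These effects can produce sustained oscillations; see \cite{AS06} and \cite{TAJ10}.

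We ask whether a window rule can converge to the solution of \eqref{introPF} from every initial state of a general FIFO network, when a) -- c) are all present. As far as we know, this has not been shown for any such rule.

Our main result, Theorem \ref{mainthm}, gives a positive answer for the rules of Mo and Walrand and of FAST TCP, and for their analogs with other utility functions. We require that transmissions be paced and that the gain be small. Some form of pacing is needed even on a single link. The admissible gain depends on the network but not on the initial state, and the sources need not use the same gain.

One would prefer a constant gain that works on all networks. Theorem \ref{ringthm} shows that, in the sense of linear stability, none exists, and that changing the rule does not help. The obstruction applies to every time-invariant source with a stable linear response whose data in flight, in equilibrium, increases with its rate. Proportional fairness forces such an increase.

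The proof of Theorem \ref{mainthm} rests on the idea used by \cite{BDW17} to stabilize FIFO switched networks. Their Lyapunov function joins the optimal value of a proportional fair optimization to an entropy of the contents of the queues, and its derivative telescopes along each route. We extend the entropy to the data on the wires and to the unused part of each window. Propagation delays then cancel exactly in the derivative, however long they are, and only the effect of changing the windows is left. This effect is controlled by the optimal value of a second proportional fair optimization, in which the windows are the weights.

\subsection{Relevant Literature}
Our results draw on four lines of work, which we describe in turn.

\emph{A. Rate Control and Utility Maximization:} \cite{Ke97} and \cite{KMT98} formulated congestion control as the distributed solution of problems such as \eqref{introPF}. Conditions for local stability under feedback delay were given by \cite{JT01}, \cite{Ma02} and \cite{PWDL05}. \cite{YDS06} proved global stability with delay for certain utility and price functions, and \cite{WA04} organized many stability proofs around passivity. In these models, each link on a route sees the sending rate of the source, shifted by at most a constant delay. Effects b) and c) are thus absent.

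\emph{B. Window Control:} \cite{MR02} and \cite{MW00} identified the equilibrium of a FIFO network with fixed windows; it is the solution of \eqref{static} below. \cite{MW00} and \cite{LA02} analyzed adaptive windows under the assumption that the network is always in this equilibrium. \cite{LPW02} showed that Vegas has a proportionally fair equilibrium. For FAST TCP, \cite{WWL05}, \cite{CKLL05} and \cite{WJLH06} obtained local results for general networks and global results for a single link, in simplified models of the queues.

\emph{C. FIFO Dynamics:} \cite{AS06} showed that a TCP-like rate control can oscillate once effect c) is included. Detailed fluid models of window control through FIFO queues were developed by \cite{TAJ10} and \cite{BYH15}. \cite{TAJ10} found oscillations with constant windows, as well as modes of instability of FAST TCP that earlier models had missed. Those instabilities concern a particular protocol, whereas Theorem \ref{ringthm} covers a class of protocols defined by their equilibria.

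\emph{D. Entropy Methods:} The entropy of a FIFO queue was introduced by \cite{Br96}. \cite{Ma07} used the optimal value of the proportional fair optimization as a Lyapunov function, and \cite{BDW17} combined the two. These papers treat open networks whose input does not react to congestion. Closed product form networks, which correspond to fixed windows, were related to proportional fairness by \cite{Wa09}, and their fluid limits were studied by \cite{ADW13}. We also use two classical devices: a composite Lyapunov function for a system with two time scales, as in \cite{SK84}, and a polyhedral error bound in the manner of \cite{Ho52}.

\subsection{Organization}
Section \ref{Model} defines the network and the window rules, and states Theorem \ref{mainthm}. Section \ref{Comparison} compares adaptive windows with fixed windows and proves Theorem \ref{ringthm}; the proof of Theorem \ref{mainthm} does not depend on it. That proof is given in Section \ref{Proof}. There, we bound the derivative of the entropy in Proposition \ref{MDiff}, show in Proposition \ref{finite} that the total dissipation is finite, and then deduce convergence. Three lemmas are proved in the appendix.

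\section{FIFO Network Model, Window Control, and Main Result}\label{Model}

\subsection{Network Notation}
There is a finite set $\mJ$ of links, with capacities $c_j>0$ and unlimited buffers, and a finite set $\mR$ of routes, each with its own source. A route $r$ is a sequence of classes $k^r_1,\dots,k^r_{|r|}$, with $|r|\ge1$. Each class $k$ lies on one route and is served at one link $j(k)$; we write $k\in j$ when $j(k)=j$, and $\mK$ for the set of classes. The entry $R_{jr}$ of the routing matrix is the number of classes of route $r$ at link $j$.

Route $r$ has propagation delays $\delta^r_0,\dots,\delta^r_{|r|}\ge0$. The first precedes the first link, and the last includes the return of the acknowledgement. Their sum $\rho_r$ is assumed to be positive. Norms of vectors are Euclidean.

\subsection{Network Quantities and Equations}
Let $S_r(t)$ and $B_r(t)$ be the amounts of data sent by source $r$ and acknowledged to it by time $t$. Let $A_k(t)$ and $D_k(t)$ be the cumulative arrivals and departures of class $k$. These functions are non-decreasing and locally Lipschitz on $\bR$, and they vanish for sufficiently negative $t$. Set $Q_k=A_k-D_k$, and let $A_j$, $D_j$ and $Q_j$ denote the sums over $k\in j$. The queueing delay at link $j$ is $p_j=Q_j/c_j$.

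For all $t$, we require $Q_k(t)\ge0$ and, for $1\le i<|r|$,
\begin{equation}\label{prop}
A_{k^r_1}(t)=S_r(t-\delta^r_0),\qquad
A_{k^r_{i+1}}(t)=D_{k^r_i}(t-\delta^r_i),\qquad
B_r(t)=D_{k^r_{|r|}}(t-\delta^r_{|r|}).
\end{equation}
For $t\ge0$, we also require
\begin{align}
&D_j'(t)\le c_j,\quad\text{with equality when } Q_j(t)>0,\label{work}\\
&D_k(t+p_j(t))=A_k(t)\quad\text{for } k\in j.\label{fifo}
\end{align}
Equation \eqref{work} says that links are work conserving, and \eqref{fifo} is the FIFO property. Statements involving derivatives are understood to hold almost everywhere. The history before time $0$ is otherwise arbitrary, as is the order in which the initial contents of a queue are served.

The data in flight on route $r$ and the rate of acknowledgements are
\[
n_r=S_r-B_r\qquad\text{and}\qquad y_r=B_r'.
\]
The round-trip time observed by the source is
\[
T_r(t)=\inf\{u\ge\rho_r:\ S_r(t-u)\le B_r(t)\}.
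\]
Since $B_r(t)\le S_r(t-\rho_r)$, one has
\begin{equation}\label{rtt}
n_r(t)=S_r(t)-S_r(t-T_r(t)).
\end{equation}

\subsection{Window Control}
Source $r$ has a window $w_r(t)$, with $w_r(0)>0$, and a pacing time $\theta_r>0$, which may be arbitrarily small. For $t\ge0$, it sends at the rate
\begin{equation}\label{pace}
S_r'=x_r=\frac{(w_r-n_r)^+}{\theta_r}.
\end{equation}
Pacing adds $\theta_r$ to the round trip, and we call $d_r=\theta_r+\rho_r$ the base round-trip time. As is usual for these protocols, the source is assumed to know $d_r$.

Source $r$ also has a utility function $U_r$ that is increasing, differentiable and strictly concave on $(0,\infty)$. We assume that $b_r(x)=xU_r'(x)$ extends to a bounded Lipschitz function on $[0,\infty)$, that $b_r(0)>0$, and that $b_r(x)+\theta_rx$ is non-decreasing. The main example is $U_r(x)=\alpha_r\log x$, for which $b_r\equiv\alpha_r$. Let $x^*$ be the unique solution of
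\begin{equation}\label{NUM}
\text{maximize}\qquad\sum_{r\in\mR}U_r(x_r)\qquad\text{over}\qquad x>0,\quad Rx\le c.
\end{equation}
The other fairness criteria of \cite{MW00} can also be accommodated. One makes $b_r$ constant on each side of an interval containing $x_r^*$, which does not change $x^*$, and takes $\theta_r$ sufficiently large.

The \emph{target window} at rate $x$ is
\[
W_r(x)=d_rx+b_r(x).
\]
This function is Lipschitz and has slope at least $\rho_r$. The source estimates its rate by $\hx_r$ and moves its window toward the target:
\begin{equation}\label{rule}
w_r'=\gamma_r(t)\big(W_r(\hx_r)-w_r\big),\qquad \hx_r=\frac{w_r}{\theta_r+T_r}.
\end{equation}
The \emph{gain} $\gamma_r(t)\ge0$ is measurable and may depend on the state. When $b_r\equiv\alpha_r$, the choices
\begin{equation}\label{gains}
\gamma_r=\frac{\kappa}{\theta_r+T_r}\qquad\text{and}\qquad
\gamma_r=\frac{\kappa\,d_r}{(\theta_r+T_r)\,w_r},
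\end{equation}
with $\kappa>0$, give the FAST rule in continuous time and the rule of \cite{MW00}, respectively.

A \emph{solution} is a collection of functions satisfying (\ref{prop}--\ref{fifo}), \eqref{pace} and \eqref{rule}, with $w$ locally Lipschitz. When all propagation delays are positive, solutions can be constructed over successive intervals of length $\min\delta^r_i$. Our results apply to every solution, so uniqueness is not needed.

Pacing cannot simply be dropped. Without it, a source sends exactly when it receives an acknowledgement. Two such sources with equal delays can then share a saturated link by sending in alternate bursts. The queue and the windows remain at their equilibrium values, and the bursts repeat forever.

\subsection{Main Result}
By the \emph{network data}, we mean the routes, capacities, propagation delays, pacing times and utilities.

\begin{theorem}\label{mainthm}
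There exists $\gamma_0>0$, depending only on the network data, with the following property. Suppose that the gains are bounded, that $\gamma_r(t)\le\gamma_0$ for all $r$ and all large $t$, and that $\int_0^\infty\min_r\gamma_r(t)\,dt=\infty$. Then, for every solution and every route $r$, as $t\to\infty$,
\[
x_r(t)\to x_r^*,\qquad w_r(t)\to W_r(x_r^*),\qquad (\RT p(t))_r\to U_r'(x_r^*).
\]
\end{theorem}

We assume neither that $R$ has full rank nor that every saturated link has a positive equilibrium queue. The delays at individual links need not be determined by \eqref{NUM}, which is why the last limit concerns the total delay along a route.

\begin{corollary}\label{maincor}
Let $U_r(x)=\alpha_r\log x$.

i) For each network, there exists $\kappa_0>0$ such that, under either rule in \eqref{gains} with $\kappa\le\kappa_0$, the rates converge to the solution of \eqref{introPF} from every initial state.

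ii) With $\gamma_r(t)=(1+t)^{-1/2}$, the same conclusion holds on every network.
\end{corollary}

\section{Comparison with Fixed Windows}\label{Comparison}
The threshold in Theorem \ref{mainthm} depends on the network. In this section, we show that this dependence is a consequence of asking for fairness. Fixed windows converge on all networks, but their equilibrium favors routes with short delays. Removing this bias makes some network linearly unstable.

\subsection{Fixed Windows}
For $w\in(0,\infty)^{\mR}$, set
\begin{equation}\label{static}
L(w)=\max\Big\{\sum_{r\in\mR}(w_r\log x_r-d_rx_r):\ x>0,\ Rx\le c\Big\},
\end{equation}
and let $\xi(w)$ be the unique maximizer. The following result is proved in Subsection \ref{Convergence}.

\begin{proposition}\label{fixed}
If all gains are zero, then $x(t)\to\xi(w)$ for every solution on every network.
\end{proposition}

\subsection{General End-to-End Sources}
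An end-to-end source observes only $S_r$ and $B_r$; time stamps add nothing, since $T_r$ is determined by these functions. Consider any time-invariant rule, linearized about an equilibrium with rate $\bar x$, propagation delay $\rho$ and queueing delay $\bar q>0$. We mark perturbations with a tilde and set $T=\rho+\bar q$. The linearized rule is described by its transfer function $K$: the input $\tilde B(t)=e^{st}$ produces the output $\tilde S(t)=K(s)e^{st}$.

We call $K$ \emph{admissible with slope $\beta$} if it is bounded and holomorphic on $\re s>0$, and
\[
K(s)=1+\beta s+o(s)\qquad\text{as } s\downarrow0.
\]
Boundedness means that the source, taken by itself, is stable. To interpret $\beta$, note that $\tilde n=\tilde S-\tilde B=s^{-1}(K(s)-1)\,\tilde y$. So $\beta$ is the derivative of the data in flight with respect to the rate, along the equilibria of the source.

For a fixed window, $n=w-\theta x$, and $\beta=-\theta$. For a rule whose equilibria solve \eqref{introPF}, $n=\rho x+\alpha$, and $\beta=\rho$. More generally, for equilibria that solve \eqref{NUM}, $n=\rho x+xU'(x)$, and so $\beta>0$ whenever $\rho$ is sufficiently large.

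\subsection{Instability on Rings}
Let $\ell\ge2$, and let $N>\ell$ be prime. The \emph{$(N,\ell)$-ring} has links and routes indexed by $\bZ_N$. Route $i$ visits the links $i+1,\dots,i+\ell$, each link has capacity $\ell\bar x$, and each propagation delay equals $\delta=\rho/(\ell+1)$. In equilibrium, every source sends at rate $\bar x$ and every link has delay $\bar p=\bar q/\ell$. The routing matrix is circulant, and it is invertible because $N$ is prime and $\ell<N$. Hence no other choice of link delays gives each route the delay $\bar q$.

\begin{theorem}\label{ringthm}
Let $\bar x,\rho,\bar q>0$, and let $K$ be admissible with slope $\beta>0$. Then there is an $(N,\ell)$-ring on which the linearized system, with $K$ at each source, has a solution whose sending rates grow exponentially.
\end{theorem}

By Proposition \ref{fixed}, every negative slope is attained by a rule that converges on all networks. The threshold $\beta=0$ is therefore sharp.

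The reason for the theorem is that a long ring returns perturbations almost undamped, and with any desired phase. To make this precise, set
\[
P(u)=\sum_{h=0}^{\ell-1}u^h,\qquad E_\ell(u)=\sum_{h=0}^{\ell-1}(\ell-h)u^h,\qquad
F(u)=1-\frac{u^{1-\ell}P(u)^2}{E_\ell(u)}.
\]
The next lemma is proved in Appendix \ref{AppRing}.

\begin{lemma}\label{ringlemma}
i) $E_\ell$ has no zeros on $|u|\le1$, and $|F(u)|\le|u|^{1-\ell}$ for $0<|u|\le1$.

ii) On the unit circle, $F$ has no zeros, has winding number $-1$ about the origin, and satisfies $|F|^2\ge1-16/\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ringthm}]
We first derive the characteristic equation. Near the equilibrium, every link works at capacity, so we may consider perturbations that leave each $D_j$ unchanged. Then $\tilde Q_j=\sum_{k\in j}\tilde A_k$, and the linearization of \eqref{fifo} is
\[
\tilde D_k(t+\bar p)=\tilde A_k(t)-\frac1\ell\sum_{k'\in j}\tilde A_{k'}(t).
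\]
Let $\zeta^N=1$ and $\re s>0$, and set $\Delta=\delta+\bar p$ and $u=e^{-s\Delta}/\zeta$. We seek a solution in which the class at link $j$ that is on the $h$th hop of its route has $\tilde A_k(t)=a_h\zeta^je^{st}$. Together with \eqref{prop}, the last display becomes
\[
a_{h+1}=u(a_h-m),\qquad m=\frac1\ell\sum_{h=1}^{\ell}a_h,
\]
where $a_{\ell+1}$ describes the acknowledgements. Thus $a_h=u^{h-1}a_1-m(u+\dots+u^{h-1})$. Summing over $h\le\ell$ gives $mE_\ell(u)=a_1P(u)$, and so $a_{\ell+1}=u^\ell F(u)a_1$. For source $i$,
\[
\tilde S_i(t)=a_1\zeta^{i+1}e^{s(t+\delta)},\qquad \tilde B_i(t)=a_{\ell+1}\zeta^{i+\ell+1}e^{st}.
\]
Since $T=\ell\Delta+\delta$, it follows that $\tilde B_i=e^{-sT}F(u)\tilde S_i$. A solution with $a_1=1$ therefore exists when
\begin{equation}\label{char}
\chi(s,\zeta):=1-K(s)e^{-sT}F(e^{-s\Delta}/\zeta)=0.
\end{equation}

We now let $\zeta$ range over the whole unit circle. Since $\beta>0$, there exist $s_1>0$ and $\epsilon>0$ with $|K(s_1)|>1+\epsilon$. Apply the maximum principle for bounded holomorphic functions on a half-plane. For each $\sigma\in(0,s_1)$, it gives a point $s_0$ with $\re s_0=\sigma$ and $|K(s_0)|>1+\epsilon$.

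Choose $\ell$ so that $(1+\epsilon)^2(1-16/\ell)>1$. By Lemma \ref{ringlemma}, we can then choose $\sigma$ so small that, on the circle $|u|=e^{-\sigma\Delta}$, the function $F$ has winding number $-1$ and $(1+\epsilon)e^{-\sigma T}|F(u)|>1$. For the corresponding $s_0$, the second term of $\chi(s_0,\zeta)$ has modulus greater than $1$ for all $\zeta$. Hence $\zeta\mapsto\chi(s_0,\zeta)$ has nonzero winding number.

On the other hand, part i) of the lemma gives
\[
|\chi(s,\zeta)-1|\le\sup|K|\cdot e^{-(\Delta+\delta)\re s},
\]
so the winding number is zero when $s$ is real and large. On the segment joining $s_0$ to such a point, $\chi(s,\zeta_0)$ must therefore vanish for some $s$ and some $\zeta_0$ on the unit circle.

The function $\chi(\cdot,\zeta_0)$ is holomorphic and not identically zero. By Hurwitz's theorem, $\chi(\cdot,\zeta)$ has a zero with $\re s>0$ for every $\zeta$ sufficiently close to $\zeta_0$. For a large prime $N$, one such $\zeta$ is an $N$th root of unity. The real part of the resulting solution grows exponentially.
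\end{proof}

\begin{corollary}\label{ringcor}
Fix $\alpha,\theta,\rho,\bar x>0$, and let every source use the FAST rule in \eqref{gains} with these parameters. For each $\kappa\in(0,1]$, there is a ring on which the proportionally fair equilibrium is linearly unstable. As $\kappa\to0$, one can take $\ell=O(1/\kappa)$.
\end{corollary}

\begin{proof}
Here $\bar q=\alpha/\bar x$, and the gain at equilibrium is $g=\kappa/(d+\bar q)$, so that $gd<1$. Near the equilibrium, \eqref{rtt} and \eqref{pace} give
\[
\hx(t)=\frac{\theta x(t)+\int_{t-T(t)}^tx(v)\,dv}{\theta+T(t)}.
\]
The linearization of this average has transfer function $\mu(s)=(\theta+(1-e^{-sT})/s)/(\theta+T)$, with $\mu(0)=1$ and $|\mu|\le1$ on $\re s\ge0$. By \eqref{rule}, $(s+g)\tilde w=gd\mu(s)\tilde x$. Since $\tilde S-\tilde B=\tilde w-\theta\tilde x$ and $\tilde x=s\tilde S$,
\[
\frac1{K(s)}=1+\theta s-gd\,\mu(s)\frac{s}{s+g}.
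\]
The right side has real part at least $1-gd$ on $\re s>0$, and it equals $1-\rho s+O(s^2)$ near $0$. So $K$ is admissible with slope $\rho$, and Theorem \ref{ringthm} applies.

For the last assertion, evaluate the display at $s_1=\lambda g$, with $\lambda=\rho/2\theta$. As $g\to0$, it equals $1-\lambda\rho g/(2+2\lambda)+O(g^2)$. Thus $\epsilon$ in the proof of Theorem \ref{ringthm} can be taken of order $\kappa$, and $\ell$ of order $1/\kappa$.
\end{proof}

The same computation applies to the rule of Mo and Walrand whenever its equilibrium gain satisfies $gd<1$. We note that these results concern the linearized system; we do not describe the nonlinear behavior of an unstable ring. They also leave open whether a gain that depends only on route lengths and local parameters can ensure global convergence.

\section{Global Convergence Proof}\label{Proof}
In this section, we prove Theorem \ref{mainthm}. The entropy decreases whenever a queue changes in size or a source sends at a rate different from that of its acknowledgements. It can increase when the windows change. The main step is to show that, for small gains, the increase is dominated by the decrease together with the progress that the windows make toward their target.

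\subsection{Preliminary Bounds}\label{Bounds}
When $w_r>b_r(0)$, let $z_r=W_r^{-1}(w_r)$. This is the rate at which the current window would be on target. Since $W_r(\hx_r)\ge b_r(0)$, every solution satisfies
\begin{equation}\label{wlower}
w_r(t)\ge\min(w_r(0),b_r(0)).
\end{equation}
We will use bounds of the form
\begin{align}
&x_r,\ y_r,\ w_r,\ n_r,\ T_r,\ p_j,\ A_k',\ D_k'\le\Lambda,\qquad w_r\ge1/\Lambda,\label{B1}\\
&1/\Lambda\le\hx_r\le\Lambda,\qquad 1/\Lambda\le z_r\le\Lambda,\label{B2}
\end{align}
for all $r$, $j$ and $k$, with $\Lambda\ge1$. The following lemma is proved in Appendix \ref{AppBounds}.

\begin{lemma}\label{bounded}
Suppose that the gains are bounded.

i) Each solution satisfies \eqref{B1} for all large $t$, with some $\Lambda$ that may depend on the solution.

ii) Suppose also that $\gamma_r(t)\le1$ for large $t$ and $\int_0^\infty\gamma_r(t)\,dt=\infty$, for each $r$. Then each solution satisfies \eqref{B1} and \eqref{B2} for all large $t$, with $\Lambda$ depending only on the network data.
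\end{lemma}

From now on, $C$ and $\epsilon_1,\epsilon_2,\epsilon_3$ denote positive constants that depend only on the network data and $\Lambda$. The value of $C$ may change from line to line.

We next record some properties of \eqref{static}. By strict concavity, $\xi(w)$ is continuous in $w$. It is therefore bounded below by some $\xi_{\min}>0$ when $w\in[1/\Lambda,\Lambda]^{\mR}$. It is characterized by feasibility and the existence of multipliers $\pi\ge0$ with
\begin{equation}\label{KKT}
\frac{w_r}{\xi_r}=d_r+(\RT\pi)_r,\qquad (R\xi)_j=c_j\ \text{ whenever }\pi_j>0.
\end{equation}
Since $\xi(w)$ is feasible for any other weight vector $v$, and conversely,
\[
(v-w)\cdot\log\xi(w)\le L(v)-L(w)\le(v-w)\cdot\log\xi(v).
\]
Hence $L$ is continuously differentiable, with
\begin{equation}\label{envelope}
\frac{\partial L}{\partial w_r}=\log\xi_r(w).
\end{equation}
Along a solution, we abbreviate $\xi(w(t))$ by $\xi$.

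The distance of the network from equilibrium will be measured by
\[
I(t)=|p'(t)|^2+|x(t)-y(t)|^2,\qquad
e(t)^2=\int_{t-\tau}^t\big(I(s)+|w'(s)|^2\big)\,ds,
\]
where $\tau=1+\max_r(\rho_r+|r|\Lambda)$. The next lemma says that a network that has changed little over one round trip is close to the equilibrium for its current windows. It is important that the bound is linear in $e(t)$.

\begin{lemma}\label{error}
Suppose that \eqref{B1} holds for all large $t$. Then, for all large $t$,
\[
|x-\xi|+|\hx-\xi|+\max_r\big|w_r-x_r(d_r+(\RT p)_r)\big|\le Ce(t).
\]
\end{lemma}

The proof is given in Appendix \ref{AppError}.

\subsection{Lyapunov Function and its Derivative}
Let $f(a)=a\log a$, with $f(0)=0$. For $a\ge0$ and $b>0$, set
\[
h(a,b)=f(a)-f(b)-f'(b)(a-b)=a\log(a/b)-a+b.
\]
Since $f''(a)=1/a$, Taylor's theorem gives
\begin{equation}\label{taylor}
h(a,b)\ge\frac{(a-b)^2}{2\max(a,b)}.
\end{equation}
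A source may fall silent, and so we must avoid the singularity of $f'$ at $0$. For $\eta\in(0,1]$, let $f_\eta$ agree with $f$ on $[\eta,\infty)$ and with the tangent of $f$ at $\eta$ on $(-\infty,\eta]$. Set $x_r^\eta=\max(x_r,\eta)$.

Write $u^r_0=x_r$ and $u^r_i=D'_{k^r_i}$ for the rates at which data enter the successive wires of route $r$. The \emph{entropy} is
\begin{equation}\label{defM}
\begin{split}
M(t)={}&\sum_{j\in\mJ}\Big(Q_j(t)+\sum_{k\in j}\int_t^{t+p_j(t)}f(D_k'(s))\,ds\Big)
+\sum_{r\in\mR}\sum_{i=0}^{|r|}\int_{t-\delta^r_i}^tf(u^r_i(s))\,ds\\
&+\sum_{r\in\mR}\Big(\theta_rf_\eta\Big(\frac{w_r(t)-n_r(t)}{\theta_r}\Big)-w_r(t)\Big).
\end{split}
\end{equation}
The integrals in the first sum are the FIFO entropy of \cite{Br96} and \cite{BDW17}: each unit of queued data is weighted by the logarithm of the rate at which its class will leave. The second sum treats the data on the wires in the same way, and the third treats the unused windows. Under \eqref{B1}, $M$ is bounded and locally Lipschitz for large $t$.

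\begin{proposition}\label{MDiff}
Suppose that \eqref{B1} holds for all large $t$. Then, for almost every large $t$,
\begin{equation}\label{Mbound}
M'\le-\epsilon_1I+\sum_{r\in\mR}w_r'\log x_r^\eta+2\eta\sum_{r\in\mR}\mathbf 1\{x_r<\eta\},
\end{equation}
where $\epsilon_1$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
We begin with link $j$. The map $\phi(t)=t+p_j(t)$ is Lipschitz and non-decreasing. By \eqref{fifo} and a change of variables, $A_k'=D_k'(\phi)\phi'$, and the derivative of $\int_0^{\phi(t)}f(D_k'(s))\,ds$ is
\[
f(D_k'(\phi))\phi'=f(A_k')-A_k'\log\phi'.
\]
Both sides are $0$ where $\phi'=0$. Where $Q_j>0$, \eqref{work} gives $A_j'=c_j\phi'$; almost everywhere on $\{Q_j=0\}$, one has $\phi'=1$. In both cases,
\[
A_j'\log\phi'=c_jf(\phi')=Q_j'+c_jh(1+p_j',1).
\]
The term of link $j$ in \eqref{defM} therefore has derivative
\begin{equation}\label{linkterm}
\sum_{k\in j}\big(f(A_k')-f(D_k')\big)-c_jh(1+p_j',1).
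\end{equation}

The $i$th wire of route $r$ contributes $f(u^r_i(t))-f(u^r_i(t-\delta^r_i))$. By \eqref{prop}, the subtracted term is $f(A'_{k^r_{i+1}}(t))$ when $i<|r|$, and it is $f(y_r(t))$ when $i=|r|$. The contributions of the wires and the first part of \eqref{linkterm} thus telescope along route $r$, leaving $f(x_r)-f(y_r)$.

Since $(w_r-n_r)'=w_r'+y_r-x_r$, the term of source $r$ has derivative $(w_r'+y_r-x_r)f'(x_r^\eta)-w_r'$. Adding the three contributions gives
\[
M'=-\sum_{j\in\mJ}c_jh(1+p_j',1)
+\sum_{r\in\mR}\big(h(x_r,x_r^\eta)-h(y_r,x_r^\eta)+w_r'\log x_r^\eta\big).
\]
By \eqref{B1} and \eqref{taylor}, $c_jh(1+p_j',1)\ge(p_j')^2/C$, and
\[
h(y_r,x_r^\eta)\ge\frac{(y_r-x_r^\eta)^2}{2\Lambda}\ge\frac{(y_r-x_r)^2}{4\Lambda}-\eta\,\mathbf 1\{x_r<\eta\}.
\]
Also, $h(x_r,x_r^\eta)\le\eta\,\mathbf 1\{x_r<\eta\}$. These bounds imply \eqref{Mbound}.
\end{proof}

We now introduce the part of the Lyapunov function that depends only on the windows. Let $w_r^*=W_r(x_r^*)$ and, for $w_r>b_r(0)$, set
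\[
\Phi_r(w_r)=\int_{w_r^*}^{w_r}\log W_r^{-1}(v)\,dv,\qquad
G(w)=L(w)-\sum_{r\in\mR}\Phi_r(w_r).
\]
By \eqref{envelope},
\begin{equation}\label{gradG}
\frac{\partial G}{\partial w_r}=\log\frac{\xi_r}{z_r}.
\end{equation}
If $\hx$ were equal to $\xi$, then $w_r'$ would have the sign of \eqref{gradG}, and $G$ would increase, whatever the gains.

\begin{lemma}\label{Gmax}
The point $w^*$ is the only solution of $\xi(w)=z(w)$, and it is the unique maximizer of $G$. Moreover, $\xi(w^*)=x^*$.
\end{lemma}

\begin{proof}
When $w_r=W_r(x_r)$, one has $w_r/x_r-d_r=U_r'(x_r)$. So, for such $w$, the conditions \eqref{KKT} with $\xi=x$ are exactly the optimality conditions for \eqref{NUM} at $x$. This proves the first and last assertions.

For $x>0$, the strictly concave function $v\mapsto v\log x-\Phi_r(v)$ is maximized at $v=W_r(x)$. Denote its maximum, less $d_rx$, by $V_r(x)$. Then $V_r'(x)=W_r(x)/x-d_r=U_r'(x)$, so that $V_r-U_r$ is constant. Consequently,
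\[
G(w)=\sum_r\big(w_r\log\xi_r-\Phi_r(w_r)-d_r\xi_r\big)\le\sum_rV_r(\xi_r)\le\sum_rV_r(x_r^*).
\]
Equality holds throughout exactly when $w_r=W_r(\xi_r)$ for all $r$ and $\xi=x^*$, that is, when $w=w^*$.
\end{proof}

Our Lyapunov function is
\begin{equation}\label{defH}
H(t)=\big(M(t)-L(w(t))\big)-G(w(t)).
\end{equation}
For small $\eta$, one has $M=L(w)$ in the equilibrium with fixed windows $w$. The first term in \eqref{defH} thus compares the network with that equilibrium, and the second compares the windows with $w^*$. By Proposition \ref{MDiff}, \eqref{envelope} and \eqref{gradG},
\begin{equation}\label{Hdiff}
H'\le-\epsilon_1I-\sum_rw_r'\log\frac{\hx_r}{z_r}
+\sum_rw_r'\Big(\log\frac{x_r^\eta}{\xi_r}+\log\frac{\hx_r}{\xi_r}\Big)
+2\eta\sum_r\mathbf 1\{x_r<\eta\}.
\end{equation}

\subsection{Dissipation and Convergence}\label{Convergence}
The progress of the windows is measured by
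\[
J(t)=\sum_{r\in\mR}\gamma_r(t)\big(\hx_r(t)-z_r(t)\big)^2.
\]
The first two terms on the right side of \eqref{Hdiff} are bounded above by negative multiples of $I$ and $J$. We show that they dominate the other two after integration.

\begin{proposition}\label{finite}
There exists $\gamma_0\in(0,1]$, depending only on the network data, such that, under the assumptions of Theorem \ref{mainthm}, every solution satisfies
\[
\int_{t_0}^\infty(I+J)\,dt<\infty\qquad\text{for some } t_0.
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be as in part ii) of Lemma \ref{bounded}. Take $\eta\le\min(1,\xi_{\min}/2)$, to be chosen below, and set $\gamma_0=\eta^3$. We consider only times large enough for \eqref{B1}, \eqref{B2}, Lemma \ref{error} and the bound $\gamma_r\le\gamma_0$ to apply.

By \eqref{rule}, $w_r'=\gamma_r(W_r(\hx_r)-W_r(z_r))$. The slope of $W_r$ lies between $\rho_r$ and $C$. Together with \eqref{B2}, this gives
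\begin{equation}\label{Jbounds}
\epsilon_2J\le\sum_rw_r'\log\frac{\hx_r}{z_r}\le CJ,\qquad |w'|^2\le C\gamma_0J.
\end{equation}
Since $\xi_r\ge\xi_{\min}\ge2\eta$, Lemma \ref{error} implies
\begin{equation}\label{ebounds}
\Big|\log\frac{x_r^\eta}{\xi_r}\Big|\le\frac{Ce}{\eta},\qquad
\Big|\log\frac{\hx_r}{\xi_r}\Big|\le Ce,\qquad
\mathbf 1\{x_r<\eta\}\le C|x_r-\xi_r|^2\le Ce^2.
\end{equation}
The third term on the right side of \eqref{Hdiff} is therefore at most
\[
\frac{C\sqrt{\gamma_0J}\,e}{\eta}\le\frac{\epsilon_2}{2}J+\frac{C\gamma_0}{\eta^2}e^2
=\frac{\epsilon_2}{2}J+C\eta e^2,
\]
and the fourth is at most $C\eta e^2$. Hence
\[
H'\le-\epsilon_3(I+J)+C\eta e^2.
\]
By the definition of $e$ and \eqref{Jbounds}, for large $t_0$ and all $t\ge t_0$,
\begin{equation}\label{eint}
\int_{t_0}^te^2\,ds\le C\int_{t_0-\tau}^t(I+J)\,ds.
\end{equation}
None of these constants depends on $\eta$ or on the solution. We may therefore choose $\eta$, depending only on the network data, so that
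\[
H(t)-H(t_0)\le-\frac{\epsilon_3}{2}\int_{t_0}^t(I+J)\,ds+\frac{\epsilon_3}{2}\int_{t_0-\tau}^{t_0}(I+J)\,ds.
\]
Since $H$ is bounded, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{finite}, \eqref{Jbounds} and \eqref{eint}, $e(t)\to0$, and both $e^2$ and $|w'|^2$ are integrable at infinity. By Lemma \ref{error},
\begin{equation}\label{track}
x(t)-\xi(w(t))\to0\qquad\text{and}\qquad\hx(t)-\xi(w(t))\to0.
\end{equation}
By \eqref{gradG},
\[
\frac{d}{dt}G(w(t))=\sum_rw_r'\log\frac{\hx_r}{z_r}-\sum_rw_r'\log\frac{\hx_r}{\xi_r}.
\]
On account of \eqref{Jbounds} and \eqref{ebounds}, the right side is at most $C(J+|w'|e)$ in absolute value. It is thus integrable, and $G(w(t))$ converges.

Since $J$ is integrable and $\min_r\gamma_r$ is not, there are times $t_m\to\infty$ with $\hx(t_m)-z(t_m)\to0$. By \eqref{B2}, $w(t)$ eventually remains in a compact subset of the domain of $G$. By \eqref{track}, every limit point of $w(t_m)$ satisfies $\xi(w)=z(w)$, and so equals $w^*$ by Lemma \ref{Gmax}. Hence $G(w(t))\to G(w^*)$. Since $w^*$ is the unique maximizer of $G$, it follows that $w(t)\to w^*$.

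Now \eqref{track} gives $x(t)\to\xi(w^*)=x^*$. Finally, the last bound in Lemma \ref{error} gives $(\RT p)_r\to w_r^*/x_r^*-d_r=U_r'(x_r^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Part ii) is immediate. For part i), the gains in \eqref{gains} are at most $\kappa/d_r$ and $\kappa/w_r$, respectively, and so are bounded by \eqref{wlower}. By part i) of Lemma \ref{bounded}, they are eventually bounded away from $0$. Since $w_r'\ge\gamma_r(\alpha_r-w_r)$, eventually $w_r\ge\alpha_r/2$. The gains are then at most $\kappa\max(1/d_r,2/\alpha_r)$, and Theorem \ref{mainthm} applies for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
Take $\Lambda$ from part i) of Lemma \ref{bounded}. Since $w'=0$, Proposition \ref{MDiff} and the last bound in \eqref{ebounds} give $M'\le-\epsilon_1I+C\eta e^2$ for $\eta\le\min(1,\xi_{\min}/2)$. For small $\eta$, integration shows, as in Proposition \ref{finite}, that $I$ is integrable at infinity. So $e(t)\to0$, and Lemma \ref{error} gives $x(t)\to\xi(w)$.
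\end{proof}

\appendix

\section{Lemma from Section \ref{Comparison}}\label{AppRing}

\begin{proof}[Proof of Lemma \ref{ringlemma}]
Let $|u|=1$, and write $P$ and $E$ for $P(u)$ and $E_\ell(u)$. Then
\[
u^{1-\ell}P^2=|P|^2=\sum_{|h|<\ell}(\ell-|h|)u^h=E+\bar E-\ell.
\]
In particular, $\re E=(\ell+|P|^2)/2>0$. The same argument shows that $\re E_{\ell-1}>0$ on the unit circle. Moreover,
\[
F(u)=\frac{\ell-\bar E}{E}=-\frac{\bar u\,E_{\ell-1}(\bar u)}{E_\ell(u)}.
\]
So $F$ has no zeros on the unit circle and has winding number $-1$. Expanding $|E-|P|^2|^2$ gives
\[
|F(u)|^2=1-\frac{\ell\,|P|^2}{|E|^2}.
\]
If $|P|>\ell/2$, then $|E|\ge|P|^2/2$ implies $|P|/|E|\le4/\ell$. If $|P|\le\ell/2$, then $u\ne1$, and the identities $(1-u)P=1-u^\ell$ and $(1-u)E=\ell-uP$ give the same bound. This proves part ii).

Since $\re E_\ell$ is harmonic, it is positive on the whole closed disk. So $u^{\ell-1}F(u)$ is holomorphic there. Its modulus is at most $1$ on the unit circle, and part i) follows from the maximum principle.
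\end{proof}

\section{Boundedness of Solutions}\label{AppBounds}

\begin{proof}[Proof of Lemma \ref{bounded}]
i) Let $\Gamma$ bound the gains for large $t$, and set $\bar b=\max_r\sup b_r$ and $\bar c=\max_jc_j$. Since $T_r\ge\rho_r$, one has $d_r\hx_r\le w_r$, and so $w_r'\le\Gamma\bar b$. Also, $y_r\le\bar c$ for $t\ge\rho_r$. Where $x_r>0$, it follows that
\[
\theta_rx_r'=y_r-x_r+w_r'\le\bar c+\Gamma\bar b-x_r.
\]
Hence eventually $x_r\le X:=\bar c+\Gamma\bar b+1$. The rates $A_k'$, $D_k'$ and $y_r$ are then eventually at most $X$ as well.

By \eqref{prop} and \eqref{fifo}, the data sent by any given time are acknowledged within a finite time. So $t-T_r(t)\to\infty$, and \eqref{rtt} gives $n_r\le XT_r$ for large $t$. Since $w_r\le\theta_rx_r+n_r$, eventually $\hx_r\le X$. Therefore, for large $t$,
\begin{equation}\label{wbetween}
\gamma_r\big(b_r(0)-w_r\big)\le w_r'\le\gamma_r\big(W_r(X)-w_r\big).
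\end{equation}
This shows that $w_r$ is bounded. So is $n_r$, which increases only while $n_r<w_r$. Since $Q_j\le\sum_rn_r$, the delays $p_j$ are bounded, and hence so is $T_r$. The lower bound on $w_r$ is \eqref{wlower}.

ii) We may now take $\Gamma=1$, so that $X$ depends only on the network data. By \eqref{wbetween} and the divergence of $\int\gamma_r$, eventually
\[
b_r(0)/2\le w_r<\bar w:=1+\max_{r'}W_{r'}(X).
\]
From then on, source $r$ is silent whenever $n_r\ge\bar w$. Its outstanding data are acknowledged within a finite time, and so eventually $n_r\le\bar w$. This bounds $p_j$, and after a further finite time $T_r$, in terms of the network data.

Consequently, $\hx_r\ge\underline x$ for large $t$, where $\underline x>0$ depends only on the network data. Then $w_r'\ge\gamma_r(W_r(\underline x)-w_r)$, and eventually $w_r\ge W_r(\underline x/2)$. Thus $\underline x/2\le z_r\le\bar w/\rho_r$, which completes the proof of \eqref{B1} and \eqref{B2}.
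\end{proof}

\section{Distance from the Fixed Window Equilibrium}\label{AppError}

\begin{proof}[Proof of Lemma \ref{error}]
Fix a large $t$. We write $x$, $p$, $w$, $n$ and $e$ for the values at time $t$, and $O(e)$ for a quantity that is at most $Ce$ in absolute value. The left side of the asserted inequality is bounded, so we may assume that $e$ is below any fixed positive constant that depends only on the network data and $\Lambda$.

Since $\theta_r|x_r'|\le|y_r-x_r|+|w_r'|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{flat}
x(s)=x+O(e),\qquad p(s)=p+O(e)\qquad\text{for } s\in[t-\tau,t].
\end{equation}
We show that $x$ and $p$ satisfy \eqref{KKT} up to errors $O(e)$, and then compare them with an exact solution.

\emph{The routes.} Let $k$ be a class on route $r$, and let $v\in[t-1,t]$. The time at which data sent at time $\sigma$ reach class $k$ is obtained from $\sigma$ by composing maps of the forms $s\mapsto s+\delta^r_i$ and $s\mapsto s+p_j(s)$. This time is continuous in $\sigma$ and lies in $[\sigma,\sigma+\tau-1]$. It therefore equals $v$ for some $\sigma\in[t-\tau,v]$, and then $A_k(v)=S_r(\sigma)$ by \eqref{prop} and \eqref{fifo}.

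Let $\tau_k$ be the sum of the propagation delays, and of the queueing delays at time $t$, that precede $k$ on its route. By \eqref{flat}, $v-\sigma=\tau_k+O(e)$, and so
\begin{equation}\label{trace}
A_k(v)=S_r(t)-x_r\,(t-v+\tau_k)+O(e).
\end{equation}
The same argument, applied to $B_r(t)$, shows that $T_r(t)<\tau$ and
\[
n_r=x_r\big(\rho_r+(\RT p)_r\big)+O(e).
\]
It follows that $1/\Lambda\le w_r\le\theta_rx_r+n_r\le Cx_r+O(e)$. For small $e$, this gives $x_r\ge1/C$. In particular, $x_r>0$, and so $w_r=\theta_rx_r+n_r$ by \eqref{pace}. Hence
\begin{equation}\label{little}
w_r=x_r\big(d_r+(\RT p)_r\big)+O(e).
\end{equation}
By \eqref{rtt}, $\hx_r$ is then a weighted average of values of $x_r(\cdot)$ on $[t-\tau,t]$, so that $\hx=x+O(e)$. It remains to show that $|x-\xi|\le Ce$.

\emph{The links.} By \eqref{trace}, $A_j(t)-A_j(t-1)=(Rx)_j+O(e)$. By \eqref{flat}, the same holds for $D_j(t)-D_j(t-1)$, which is at most $c_j$. If $Q_j>0$ throughout $[t-1,t]$, this increment equals $c_j$, and we set $\hat p_j=p_j$. Otherwise, $p_j=O(e)$, and we set $\hat p_j=0$. Together with \eqref{little}, this yields
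\begin{equation}\label{approx}
\frac{w_r}{x_r}=d_r+(\RT\hat p)_r+O(e),\qquad
(Rx)_j\le c_j+Ce,\qquad
(Rx)_j\ge c_j-Ce\ \text{ if }\hat p_j>0.
\end{equation}

\emph{The comparison.} Let $\pi$ be as in \eqref{KKT}, and set $g_r=w_r/x_r-w_r/\xi_r$. Then
\[
g=\RT(\hat p-\pi)+O(e),\qquad |g|\le C|x-\xi|,\qquad (x-\xi)\cdot g\le-|x-\xi|^2/C.
\]
The vector $\RT(\hat p-\pi)$ is a non-negative combination of the rows of $R$, with the $j$th row multiplied by the sign of $\hat p_j-\pi_j$. By Carath\'eodory's theorem, it is also a non-negative combination of a linearly independent subfamily of these signed rows. So there is a vector $\nu$ with $\RT\nu=\RT(\hat p-\pi)$, such that $\nu_j>0$ only if $\hat p_j>\pi_j$, and $\nu_j<0$ only if $\hat p_j<\pi_j$. Since there are finitely many independent subfamilies,
\[
|\nu|\le C|\RT\nu|\le C(|x-\xi|+e).
\]

If $\nu_j>0$, then $\hat p_j>0$, and \eqref{approx} gives $(Rx)_j\ge c_j-Ce\ge(R\xi)_j-Ce$. If $\nu_j<0$, then $\pi_j>0$, and so $(R\xi)_j=c_j\ge(Rx)_j-Ce$. In both cases, $\nu_j(Rx-R\xi)_j\ge-Ce|\nu_j|$. Therefore,
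\[
(x-\xi)\cdot g\ \ge\ \nu\cdot R(x-\xi)-Ce|x-\xi|\ \ge\ -Ce\,(|x-\xi|+e).
\]
Combining the two bounds on $(x-\xi)\cdot g$ gives $|x-\xi|^2\le Ce(|x-\xi|+e)$, and hence $|x-\xi|\le Ce$.
\end{proof}

\end{document}
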